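\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{An elementary solution of the inversion problem in measure and Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A10; Secondary 43A30.}
\keywords{Inverse, measure algebras, Fourier--Stieltjes algebras, Neumann series.}

\begin{document}
\begin{abstract}
Ohrysko and Wasilewski proved that a measure $\mu$ with $\|\mu\|\leq1$ and
$\inf|\widehat{\mu}|>\frac12$ is invertible. We give a short proof which writes
the inverse as one Neumann series and uses neither Gelfand theory nor the
Glicksberg--Wik theorem. The method also gives an effective bound for the norm
of the inverse, valid in every Fourier--Stieltjes algebra.
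\end{abstract}
\maketitle

\section{Introduction}

We begin with notation; the background can be found in \cite{r}. Throughout the
first two sections $G$ is a locally compact Abelian group and $M(G)$ is its
measure algebra, with the total variation norm. The unit mass at $x$ is
$\delta_x$, and powers of measures are convolution powers. The involution
$\widetilde{\mu}(E)=\overline{\mu(-E)}$ is isometric, and
$\widetilde{\mu}*\mu$ has Fourier--Stieltjes transform $|\widehat{\mu}|^2$.
The discrete and continuous parts of $\mu$ are $\mu_d$ and $\mu_c$. Continuous
measures form an ideal, since
$(\beta*\nu)(\{x\})=\int\beta(\{x-y\})\,d\nu(y)$.

The following question comes from the work of N.~Nikolski \cite{nik}.

\begin{prob}
For which $\delta$ do the conditions $\|\mu\|\leq1$ and
$|\widehat{\mu}|\geq\delta$ on $\widehat{G}$ force $\mu$ to be invertible? When
is $\|\mu^{-1}\|$ bounded in terms of $\delta$ alone?
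\end{prob}

Nikolski answered both parts for $\delta>1/\sqrt2$: the measure
$\widetilde{\mu}*\mu$ has an atom of mass at least $\delta^2$ at the origin, and
this atom outweighs the rest. P.~Ohrysko and M.~Wasilewski
\cite[Theorem 2.4]{ow} proved invertibility for all $\delta>\frac12$, a threshold
which is sharp for non-discrete groups. Their proof has three ingredients. The
theorem of Glicksberg and Wik \cite{gw} passes the lower bound from
$\widehat{\mu}$ to $\widehat{\mu_d}$. The description of the Gelfand space of
the discrete measures as the Bohr compactification of $\widehat G$ extends this
bound to all multiplicative functionals. Gelfand's criterion then gives the
inverse. Recently Ohrysko \cite{o} obtained a non-effective bound for
$\|\mu^{-1}\|$ for all $\delta>\frac12$, using a profile decomposition, a
resolvent argument and again the Glicksberg--Wik theorem.

Our main aim is to prove the theorem of Ohrysko and Wasilewski without any of
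these tools (Theorem \ref{main}). The idea is to multiply $\mu$ by
$\widetilde{\alpha}$ instead of $\widetilde{\mu}$, where $\alpha$ consists of
finitely many atoms of $\mu$. In the identity
\[
\delta_0-\widetilde{\alpha}*\mu
=(\delta_0-\widetilde{\alpha}*\alpha)-\widetilde{\alpha}*(\mu-\alpha)
\]
the last term has norm at most $\|\alpha\|(1-\|\alpha\|)\leq\frac14$. Counting
atoms shows that the powers of the first term on the right decay at a rate close
to $1-\delta^2$. So the Neumann series converges once $\delta^2>\frac14$. The
only theorem of harmonic analysis that we need is Plancherel's.

Several ingredients are old. Multiplication by an adjoint is Nikolski's device.
Treating the continuous part as a perturbation goes back to Wiener and Pitt
\cite{wp} and is used in \cite{ow}. Lemma \ref{atom} is a weak form of Wiener's
lemma on atoms. Bounding the norm of a power by a polynomial factor times a
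supremum norm is the mechanism of the direct proofs of Wiener's $1/f$ theorem by
Beurling \cite{be} and Newman \cite{ne}; see also Hulanicki \cite{hu}. What
appears to be new is the choice of the multiplier $\widetilde\alpha$, together
with counting the atoms directly from the transform of a non-discrete measure.

The proof of the main theorem is complete in Subsection \ref{qual}. In
Subsection \ref{quant} we recover the explicit estimates of
\cite[Theorem 2.8]{ow} from the same lemma. Section \ref{fs} carries the argument
over to Fourier--Stieltjes algebras. There it gives the invertibility theorem of
\cite[Section 3]{ow} and an effective bound for the inverse for every
$\delta>\frac12$ (Theorem \ref{control}).

\section{Measure algebras}

\subsection{Qualitative result}\label{qual}

\begin{lem}\label{atom}
If $\nu\in M(G)$ and $x\in G$, then $|\nu(\{x\})|\leq\|\widehat{\nu}\|_\infty$.
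\end{lem}

\begin{proof}
Let $m$ be Haar measure and let $U$ be a compact neighbourhood of $0$. By
Plancherel's theorem,
\[
\left|\int_G\frac{m\bigl((y+U)\cap(x+U)\bigr)}{m(U)}\,d\nu(y)\right|
=\frac{|\langle\nu*1_U,1_{x+U}\rangle|}{m(U)}\leq\|\widehat{\nu}\|_\infty .
\]
The integrand takes values in $[0,1]$, equals $1$ at $y=x$ and vanishes outside
$x+U-U$. As $\nu$ is regular, the integral tends to $\nu(\{x\})$ when $U$ shrinks
to $0$.
\end{proof}

\begin{thm}[Ohrysko--Wasilewski]\label{main}
If $\mu\in M(G)$, $\|\mu\|\leq1$ and
$\delta:=\inf_{\widehat{G}}|\widehat{\mu}|>\frac12$, then $\mu$ is invertible.
\end{thm}

\begin{proof}
Let $\alpha$ be the restriction of $\mu$ to a finite set $\{x_1,\ldots,x_N\}$,
chosen so that $\varepsilon:=\|\mu_d-\alpha\|<\delta-\frac12$. The measure
$\lambda=\alpha+\mu_c$ satisfies
$\delta-\varepsilon\leq|\widehat{\lambda}|\leq1$. Put
\[
\nu=\delta_0-\widetilde{\lambda}*\lambda,\qquad
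p=\delta_0-\widetilde{\alpha}*\alpha,\qquad
q=1-(\delta-\varepsilon)^2<\tfrac34 ,
\]
so that $0\leq\widehat{\nu}\leq q$. Since continuous measures form an ideal,
$p^k$ is the discrete part of $\nu^k$. By Lemma \ref{atom}, each of its atoms has
modulus at most $q^k$. These atoms lie at points $m_1x_1+\dots+m_Nx_N$ with
integers $|m_j|\leq k$, so
\[
\|p^k\|\leq(2k+1)^Nq^k\qquad(k\geq0).
\]
Now $\delta_0-\widetilde{\alpha}*\mu=p-w$, where
$w=\widetilde{\alpha}*(\mu-\alpha)$ and
$\|w\|\leq\|\alpha\|(1-\|\alpha\|)\leq\frac14$. The binomial formula gives
\[
\|(\delta_0-\widetilde{\alpha}*\mu)^n\|
\leq\sum_{k=0}^n\binom nk\|p^k\|\,\|w\|^{n-k}
\leq(2n+1)^N\bigl(q+\tfrac14\bigr)^n .
\]
Since $q+\frac14<1$, the series
$\widetilde{\alpha}*\sum_{n\geq0}(\delta_0-\widetilde{\alpha}*\mu)^n$ converges in
$M(G)$, and its sum is the inverse of $\mu$.
\end{proof}

\subsection{Quantitative results}\label{quant}

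Lemma \ref{atom} also suffices for the explicit estimates of
\cite[Theorem 2.8]{ow}. The computation below is theirs, with the passage to the
Bohr compactification and the structure theory of monothetic groups removed. For
sharper constants on torsion-free discrete groups see \cite{o}.

\begin{thm}[Ohrysko--Wasilewski]\label{explicit}
Let $\|\mu\|\leq1$ and $|\widehat{\mu}|\geq\delta>\frac12$. Write
$\mu_d=\sum_ja_j\delta_{\tau_j}$ with distinct $\tau_j$ and
$|a_1|\geq|a_2|\geq\dots$, and suppose that $\tau_2-\tau_1$ has infinite order.
Then
\[
|a_1|\geq\Psi:=\frac{1-\delta+\sqrt{17\delta^2+6\delta-7}}{4}
\geq\frac{3\delta-1}{2}.
\]
Moreover, $\|\mu^{-1}\|\leq(2\Psi-1)^{-1}$ if $\delta>\frac{\sqrt{33}-1}{8}$, and
$\|\mu^{-1}\|\leq(3\delta-2)^{-1}$ if $\delta>\frac23$.
\end{thm}

\begin{proof}
The values $\gamma(\tau_2-\tau_1)$, $\gamma\in\widehat G$, form a subgroup of the
circle. It is infinite because characters separate points, and so it is dense.
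Thus the contributions of the first two atoms to $\widehat\mu(\gamma)$ can be
given almost opposite directions. Hence
$\delta\leq(|a_1|-|a_2|)+(1-|a_1|-|a_2|)$, that is,
$|a_2|\leq\frac{1-\delta}2$. Lemma \ref{atom}, applied to
$\delta_0-\widetilde{\mu}*\mu$ at the origin, gives the first inequality in
\[
\delta^2\leq\sum_j|a_j|^2\leq|a_1|^2+\tfrac{1-\delta}{2}(1-|a_1|).
\]
So $Q(|a_1|)\geq0$, where $Q(x)=x^2+\frac{1-\delta}2(1-x)-\delta^2$. Since
$Q(0)<0$ and $\Psi$ is the positive root of $Q$, we get $|a_1|\geq\Psi$. Next,
$Q(\frac{3\delta-1}2)=(2\delta-1)(\delta-1)\leq0$, and $Q(\frac12)<0$ exactly
when $\delta>\frac{\sqrt{33}-1}8$. Finally, if $|a_1|>\frac12$, then expanding
$\mu^{-1}$ in a geometric series around $a_1\delta_{\tau_1}$ gives
$\|\mu^{-1}\|\leq(2|a_1|-1)^{-1}$.
\end{proof}

\section{Fourier--Stieltjes algebras}\label{fs}

Let now $G$ be any locally compact group. The algebra $B(G)$ consists of the
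coefficients $f(x)=\langle\pi(x)\xi,\eta\rangle$ of continuous unitary
representations, and $\|f\|$ is the minimum of $\|\xi\|\|\eta\|$ over all such
expressions \cite{ey}. Complex conjugation is an isometry, and
$\|f\|_\infty\leq\|f\|$. For Abelian $G$, the Fourier--Stieltjes transform
identifies $M(G)$ isometrically with $B(\widehat G)$.

There is a positive, two-sided invariant mean $M$ on $B(G)$ \cite{bu}. Put
$\langle u,v\rangle_2=M(u\overline v)$ and $\|u\|_2=M(|u|^2)^{1/2}$. We use the
two classical orthogonality relations; see \cite{vn} for (i) and \cite{br} for
(ii).
\begin{itemize}
\item[(i)] Let $\sigma$ run through representatives of the classes of
finite-dimensional irreducible representations, and let $d_\sigma$ be the
dimension of $\sigma$. The matrix entries of all these representations are
pairwise orthogonal, and
$\|\langle\sigma(\cdot)\xi,\eta\rangle\|_2=d_\sigma^{-1/2}\|\xi\|\|\eta\|$.
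\item[(ii)] If $\pi$ has no non-zero finite-dimensional subrepresentation, then
$\|u\|_2=0$ for every coefficient $u$ of $\pi$.
\end{itemize}
Write $f=\langle\pi(\cdot)\xi,\eta\rangle$ with $\|f\|=\|\xi\|\|\eta\|$. Split
$\pi$ into its $\sigma$-isotypic parts and a part as in (ii). Together with the
Cauchy--Schwarz inequality, this gives
\begin{equation}\label{dec}
f=f_c+\sum_\sigma f_\sigma,\quad
\|f\|=\|f_c\|+\sum_\sigma\|f_\sigma\|,\quad
\|f_c\|_2=0,\quad
\|f_\sigma\|_2^2\leq\frac{\|f_\sigma\|^2}{d_\sigma},
\end{equation}
where $f_\sigma$ is a linear combination of the entries of $\sigma$.

\subsection{Qualitative result}

The next lemma takes the place of counting atoms.

\begin{lem}\label{count}
Let $g$ be a linear combination of the entries of an $N$-dimensional continuous
unitary representation, and let $p=1-|g|^2$. Then
$\|p^k\|\leq(k+1)^{N^2}\|p^k\|_2$ for $k\geq0$.
\end{lem}

\begin{proof}
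Let $V$ be spanned by the products of at most $k$ entries and at most $k$
conjugates of entries. Then $p^k\in V$ and $\dim V\leq(k+1)^{2N^2}$. By (i),
$\|\cdot\|_2$ is a Hilbert norm on $V$, and the right translations $R_x$ form a
continuous unitary representation on $V$. For an orthonormal basis $(e_i)$, the
function $\sum_i|e_i|^2$ is therefore right invariant, and so it equals its mean
$\dim V$. Thus evaluation at the identity is given by a vector $\eta\in V$ of
length $\sqrt{\dim V}$. Each $u\in V$ satisfies
$u(x)=\langle R_xu,\eta\rangle_2$, whence $\|u\|\leq\sqrt{\dim V}\,\|u\|_2$.
\end{proof}

For the rest of this section fix $f\in B(G)$ with $\|f\|\leq1$ and
$|f|\geq\delta>\frac12$, and put
\[
\varepsilon=\tfrac12\bigl(\delta-\tfrac12\bigr),\qquad
q=1-(\delta-\varepsilon)^2,\qquad
\theta=q+\tfrac14\in\bigl(\tfrac14,1\bigr).
\]
For $s\geq0$ let $g_s$ be the sum of those $f_\sigma$ for which
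$\|f_\sigma\|/d_\sigma>s$.

\begin{lem}\label{key}
If $s>t\geq0$ and $\|g_t-g_s\|\leq\varepsilon$, then for all $n\geq0$
\[
\|(1-\overline{g_s}f)^n\|
\leq(n+1)^{1/s^2}\Bigl(\theta^n+2n\bigl(\tfrac54\bigr)^n\sqrt t\Bigr).
\]
\end{lem}

\begin{proof}
Put $g=g_s$ and $h=f-g_t$. By \eqref{dec} and (i), we have $\|h\|_2^2\leq t$, and
the dimensions of the representations occurring in $g$ add up to at most $1/s$.
Also $|g|\leq1$ and $\delta-\varepsilon\leq|g+h|\leq1$. Hence the functions
$p=1-|g|^2$ and $v=1-|g+h|^2$ satisfy $0\leq p\leq1$, $0\leq v\leq q$ and
$|p-v|\leq2|h|$. It follows that $|p^k-v^k|\leq2k|h|$, and Lemma \ref{count}
gives
\[
\|p^k\|\leq(k+1)^{1/s^2}\bigl(q^k+2k\sqrt t\bigr).
\]
Finally, $1-\overline gf=p-\overline g(f-g)$ and
$\|\overline g(f-g)\|\leq\|g\|(1-\|g\|)\leq\frac14$, so the binomial formula
gives the claim.
\end{proof}

\begin{thm}[Ohrysko--Wasilewski]\label{fsa}
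If $f\in B(G)$, $\|f\|\leq1$ and $\inf_G|f|>\frac12$, then $f$ is invertible in
$B(G)$.
\end{thm}

\begin{proof}
Take $t=0$ and $s>0$ so small that $\|g_0-g_s\|\leq\varepsilon$. By Lemma
\ref{key}, the series $\overline{g_s}\sum_{n\geq0}(1-\overline{g_s}f)^n$ converges
in $B(G)$, and its sum is $1/f$.
\end{proof}

\subsection{Quantitative results}

To get a uniform bound we choose $s$ and $t$ from a list that depends only on
$\delta$. This pigeonhole argument over rapidly decreasing thresholds is familiar
from regularity lemmas, as in \cite{gr}. The separation of a structured part from
a remainder with small coefficients also underlies \cite{o}, where the Abelian
case of the next theorem is proved with a non-effective constant. For general
groups, \cite{ow} gives a bound when $\delta>1/\sqrt2$.

Let $s_0=1$. Given $s_j$, let $n_j$ be the least positive integer $n$ with
$(n+1)^{1/s_j^2}\theta^n\leq\frac14$, and put $s_{j+1}=144^{-n_j}s_j$. The
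sequence $(n_j)$ is non-decreasing and depends only on $\delta$.

\begin{thm}\label{control}
Let $G$ be a locally compact group, and let $f\in B(G)$ satisfy $\|f\|\leq1$ and
$|f|\geq\delta>\frac12$. Then $\|1/f\|\leq2^{n_J+1}$, where
$J=\lceil1/\varepsilon\rceil$. In particular, the same bound holds for
$\|\mu^{-1}\|$ in Theorem \ref{main}.
\end{thm}

\begin{proof}
By \eqref{dec}, the numbers $\|g_{s_{j+1}}-g_{s_j}\|$, $0\leq j<J$, add up to at
most $1$. So one of them is at most $\varepsilon$. For this $j$ apply Lemma
\ref{key} with $s=s_j$, $t=s_{j+1}$ and $n=n_j$. We have
\[
(n+1)^{1/s^2}\leq\tfrac14\theta^{-n}\leq4^{n-1},\qquad
2n\bigl(\tfrac54\bigr)^n\leq3^n,\qquad
\sqrt t\leq12^{-n}.
\]
Hence $z=1-\overline{g_s}f$ satisfies $\|z^n\|\leq\frac14+\frac14$. Since
$\|z\|\leq2$, the function
\[
1/f=\overline{g_s}\,(1+z+\dots+z^{n-1})(1-z^n)^{-1}
\]
has norm at most $2^{n+1}$.
\end{proof}

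\section{Concluding remarks}

\begin{enumerate}
\item The proof of Theorem \ref{main} never uses Wiener's $1/f$ theorem, and it
does not invert $\mu_d$. The threshold $\frac12$ comes from the inequality
$a(1-a)\leq\frac14$.
\item The bound in Theorem \ref{control} is a tower of exponentials of height
$O(1/(2\delta-1))$. This is very far from the lower bound $(2\delta-1)^{-1}$ of
\cite{nik}, and our argument does not determine the true order of growth as
$\delta\to\frac12$.
\end{enumerate}

\end{document}
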